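\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
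\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Superlinear growth of the minimal Mahler measure in cyclic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_n$ be the least non-zero logarithmic Mahler measure of an algebraic integer with cyclic Galois group of order $n$. We prove that $m_n/n$ tends to infinity along a set of integers of density one. We also show that Gaussian periods of fixed length and large conductor have minimal height in their field, up to an absolute constant factor. Both results come from a structure theorem: a cyclotomic number of bounded height, unramified at a fixed set of primes of positive density, is a quotient of two sums of boundedly many roots of unity.

The proofs use Frobenius congruences, intersection numbers of nef divisors, flat connections in positive characteristic, and the equilibrium measure of a rational map.
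\end{abstract}

\maketitle

\section{Introduction}

A number with abelian Galois group cannot have very small height, unless it is zero or a root of unity. Can it at least have \emph{bounded} height, if we prescribe its degree? For special degrees it can, as short sums of roots of unity show. We prove that for almost all degrees it cannot. The reason is that, under a condition on ramification, quotients of such sums are the only examples.

\subsection*{Mahler measure in cyclic fields}
Let $h$ be the absolute logarithmic Weil height, so that an algebraic integer $\beta$ of degree $n$ has logarithmic Mahler measure $\m(\beta)=n\,h(\beta)$. Put
\[
m_n=\min\{\m(\beta)>0 : \beta \text{ an algebraic integer},\ \Gal(\Q(\beta)/\Q)\cong\Z/n\Z\}.
\]
A theorem of Schinzel \cite{Sc} gives $m_n\geq \frac n2\log\frac{1+\sqrt5}2$. Amoroso and Dvornicich \cite{AD} proved that all non-zero heights in the maximal abelian extension $\Qab$ are at least $(\log 5)/12$. Cornelissen, Hokken and Ringeling \cite{CHR} propose that $m_n\asymp n\log\log n$ for almost all odd $n$. The best lower bound they record is the linear one, and we know of no later improvement for typical $n$. Our main result is that the growth is superlinear.

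\begin{introtheorem}\label{thmA}
For every $B$, the degrees of the numbers $\beta\in\Qab$ with $h(\beta)\leq B$ form a set of natural density zero. In particular, $m_n/n\to\infty$ along a set of integers of density one.
\end{introtheorem}

The proof is by compactness and gives no rate. The conjectured order $n\log\log n$ remains open.

\subsection*{How small are Gaussian periods?}
Let $\kappa(n)$ be the least $k$ for which $p=kn+1$ is prime. The Gaussian period $\alpha_n$ is the trace of $\zeta_p$ to the subfield of degree $n$ of $\Q(\zeta_p)$. By \cite{CHR}, if $\kappa(n)=k$ is fixed and $n\to\infty$, then $h(\alpha_n)$ tends to a limit that is at most $\frac12\log(k+1)$. We prove a lower bound of the same order for all competitors. If a prime $p$ has ramification index $e_p$ in an abelian field, call $(p-1)/\gcd(p-1,e_p)$ its \emph{coindex}. In a subfield of index $k$ of $\Q(\zeta_p)$, the coindex of $p$ is $k$.

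\begin{introtheorem}\label{thmB}
There is an absolute constant $C$, and for every $k$ a number $s(k)$, with the following property. If $\beta\in\Qab$, no prime below $s(k)$ ramifies in $\Q(\beta)$, and some ramified prime has coindex at least $k$, then
\[
h(\beta)\geq\tfrac1{64}\log k-C.
\]
\end{introtheorem}

It is asked in \cite{CHR} whether $m_n=\m(\alpha_n)$ for all odd $n$. In prime degree, Gaussian periods do decide whether $m_n/n$ stays bounded. In general the answer is no.

\begin{introcorollary}\label{corC}\mbox{ }
\begin{enumerate}
\item Along any sequence of primes $q$, we have $m_q/q\to\infty$ if and only if $\kappa(q)\to\infty$.
\item The ratio $\m(\alpha_n)/m_n$ is unbounded on the powers of $3$.
\end{enumerate}
\end{introcorollary}

\subsection*{Cyclotomic numbers of bounded height}
The \emph{house} of an algebraic number is the largest modulus of its conjugates. Loxton \cite{Lo} proved that a cyclotomic integer of bounded house is a sum of boundedly many roots of unity. For the height this is false: the units $(1-\zeta_p^a)/(1-\zeta_p)$ have height at most $\log 4$ and unbounded house. So one has to allow quotients.

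For a set $A$ of primes put $\mass(A)=\sum_{\ell\in A}(\log\ell)/\ell$. The \emph{upper density} of a set $\cP$ of primes is $\limsup_{y\to\infty}\mass(\cP\cap[1,y])/\log y$.

\begin{introtheorem}\label{thmD}
Let $\cP$ be a set of primes of positive upper density, and let $B\geq1$. There is a number $s$ with the following property. If $\beta\in\Qab$, $h(\beta)\leq B$, and no prime of $\cP$ below $s$ ramifies in $\Q(\beta)$, then $\beta$ is a quotient of two sums of at most $s$ roots of unity.
\end{introtheorem}

The primes outside $\cP$ may all ramify, and may have density close to one. We use this freedom in the proof of Theorem \ref{thmA}.

\subsection*{The method, and earlier work}
We start from the congruence $\sigma_\ell\beta\equiv\beta^\ell \bmod \ell$ for the Frobenius automorphism $\sigma_\ell$, which underlies \cite{AD}. Bombieri and Zannier \cite{BZ} added up contributions from many primes in fields with bounded local degrees. In Section \ref{sec2} we do this for arbitrary residue degrees, by means of a determinant in many conjugates of $\beta$. In Sections \ref{sec3} and \ref{sec4} we deduce that a sequence of numbers of bounded height comes from a single variety, on which the $\sigma_\ell$ act by commuting rational maps that lift Frobenius. In Section \ref{sec5} we find toric coordinates on a finite cover of this variety, and prove Theorem \ref{thmD}. The applications are in Section \ref{sec6}.

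Congruences have been combined with equidistribution to study abelian points of canonical height tending to zero; see Ferraguti and Pagano \cite{FP}. There a dynamical system is given in advance, whereas we have to construct one. That commuting Frobenius lifts should come from tori is a theme of Borger's work on $\Lambda$-rings \cite{Bo}; for commuting endomorphisms of projective space, see Dinh and Sibony \cite{DS}. Harris and Yin \cite{HY} estimate the number of integers of bounded height in cyclotomic fields. Techniques borrowed from elsewhere are credited where they are used.

\section{Frobenius congruences and degrees of functions}\label{sec2}

\subsection{The limit field}\label{setup}
Fix $\cP$ and $B$ as in Theorem \ref{thmD}. Let $\beta^{(1)},\beta^{(2)},\dots\in\Qab$ have height at most $B$, and suppose that no prime of $\cP$ below $i$ ramifies in $K_i=\Q(\beta^{(i)})$. Fix a non-principal ultrafilter on the indices; `for most $i$' refers to this ultrafilter. Theorem \ref{thmD} follows by applying the next statement to a sequence of counterexamples.

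\begin{proposition}\label{main}
There is an $s$ such that, for most $i$, the number $\beta^{(i)}$ is a quotient of two sums of at most $s$ roots of unity.
\end{proposition}

The sequence defines an element $\beta$ of the ultraproduct of the fields $K_i$. If $\beta$ is algebraic over $\Q$, then $\beta^{(i)}$ has the same value for most $i$, and we are done. So we assume that $\beta$ is transcendental.

Let $\Gamma\subset\Q^\times$ be the group generated by $\cP$. For $A\subset\cP$, let $\langle A\rangle$ be the monoid generated by $A$. The Frobenius automorphisms define an action $\gamma\mapsto\sigma_\gamma$ of $\Gamma$ on the ultraproduct. We call the elements $\beta_\gamma=\sigma_\gamma\beta$ \emph{variables}, and put
\[
F=\Q(\beta_\gamma:\gamma\in\Gamma).
\]
We use the same letter for an element of $F$ and for its component in $K_i$.

\subsection{A determinant}
Let $T\subset F^\times$ be finite, and let $h(T)$ be the limit along the ultrafilter of the height of the projective point with coordinates $T$. Consider the matrix $(g\tau)$, with rows indexed by the embeddings $g\colon K_i\to\Qb_\ell$ and columns by $\tau\in T$. Scale each row to have maximum norm $1$. We say that $T$ has \emph{rank at most $r$ modulo $\ell^m$} if, for most $i$, the scaled matrix is congruent modulo $\ell^m$ to a matrix of rank at most $r$.

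\begin{lemma}\label{det}
Suppose that $T$ spans a $\Q$-vector space of dimension $M$, and has rank at most $r_\ell$ modulo $\ell^{m_\ell}$ for each $\ell$ in a finite set of primes. Then
\[
\sum_\ell m_\ell\Big(1-\frac{r_\ell}M\Big)\log\ell\leq h(T)+\log M.
\]
\end{lemma}

\begin{proof}
Choose a basis $\tau_1,\dots,\tau_M$ in $T$. It remains linearly independent in $K_i$ for most $i$. Indeed, the coefficients of a minimal relation are proportional to minors of the matrix of conjugates. They therefore form a rational point of bounded height, and one and the same relation would hold for most $i$.

Hence there are $g_1,\dots,g_M\in\Gal(K_i/\Q)$ with $\det(g_a\tau_b)\neq0$. At any place, divide the absolute value of this determinant by $\prod_a\max_{\tau\in T}|g_a\tau|$. The quotient is at most $M!$ at archimedean places, at most $1$ at finite places, and at most $\ell^{-m_\ell(M-r_\ell)}$ at places above $\ell$. Now apply the product formula.
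\end{proof}

\subsection{Volumes and degrees}
Let $E$ be a finitely generated field of transcendence degree $t\geq1$. For $z\in E$, let $L_z$ be the polar divisor of $z$ on a normal projective model on which $z$ is a morphism to $\PP^1$. It is nef, and $L_z^2=0$. For a tuple $x$ put $L_x=\sum_j L_{x_j}$. For nef divisors $L$ and $N$ on a common model put
\[
\vol(L)=L^t,\qquad \deg_LN=t\,\frac{N\cdot L^{t-1}}{L^t}\quad(\text{if }L^t>0),\qquad \deg_Lz=\deg_LL_z.
\]
Degrees do not change when $E$ is replaced by a finite extension. We use the following facts, which hold in any characteristic.
\begin{itemize}
\item[(V1)] The function $w\mapsto\vol(L+wL_z)$ is affine with non-negative coefficients. If $L^t>0$, it equals $(1+w\deg_Lz)\vol(L)$.
\item[(V2)] Siu's inequality \cite[\S2.2]{La} states that $h^0(k(L-N))\geq(1-\deg_LN)\vol(L)k^t/t!-o(k^t)$. Hence $(\deg_LN)L-N$ is pseudo-effective. It follows that $\deg_{L'}N\leq\deg_LN\cdot\deg_{L'}L$, and that $\deg_Lz>0$ for non-constant $z$.
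\item[(V3)] The Khovanskii--Teissier inequalities \cite[\S1.6]{La} give $\vol(L+N)\leq\exp(\deg_LN)\vol(L)$.
\item[(V4)] Let $X$ be a transcendence basis, and let $\Phi(X,Y)$ be the irreducible polynomial with $\Phi(X,z)=0$. Then $\deg_{L_X}z=\sum_j\deg_{X_j}\Phi/\deg_Y\Phi$. The degree of a sum or product of functions is at most the sum of their degrees.
\end{itemize}

A \emph{box} is a finite sum $L=\sum w_\gamma L_{\beta_\gamma}$ with rational weights $w_\gamma>0$. Its \emph{cost} is $|L|=B\sum w_\gamma$. We compute $\deg_Lz$ in a finite extension of the field generated by the variables of $L$, and put $\deg_Lz=\infty$ if $z$ is transcendental over that field. By (V1), a variable of weight $1$ in $L$ has degree at most $1$.

\begin{proposition}\label{gain}
Let $L$ be a box, $z$ a variable, $A\subset\cP$ finite, $\ell\in\cP$, and let $w,\eps>0$ be rational. Compute volumes in the field generated by all variables that occur. If the denominators are non-zero, then
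\begin{align}
\sum_{\ell\in A}\frac{\log\ell}{\ell}\Big(1-\frac{\vol(L+\eps wL_z+\frac w\ell L_{\sigma_\ell z})}{\vol(L+wL_z)}\Big)&\leq\frac{B+|L|/w}{\eps},\label{rev}\\
\log\ell\,\Big(1-\frac{\vol(L+\eps wL_{\sigma_\ell z}+\ell wL_z)}{\vol(L+wL_{\sigma_\ell z})}\Big)&\leq\frac{B+|L|/w}{\eps}.\label{fwd}
\end{align}
\end{proposition}

\begin{proof}
By continuity in the weights, we may assume that the variables of $L$ generate the field in question. For a box $N=\sum w_\gamma L_{\beta_\gamma}$ and sufficiently divisible $n$, let $T_n(N)$ be the set of monomials $\prod\beta_\gamma^{e_\gamma}$ with $0\leq e_\gamma\leq nw_\gamma$. Then $h(T_n(N))\leq n|N|$. If the variables of $N$ generate the field, the span of $T_n(N)$ has dimension asymptotic to $\vol(N)n^t/t!$.

Put $y=\sigma_\ell z$ and fix $i$. Choose an integer $c$ in an unramified extension of $\Q_\ell$ whose residue differs from the residues of all conjugates of $z$. Under every embedding $K_i\to\Qb_\ell$, the numbers
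\[
\tilde z=\frac1{z-c},\qquad\tilde y=\frac1{y-c^\ell}
\]
are integral, and $\pi=\tilde z^\ell-\tilde y$ is divisible by $\ell$. The row $(1,z,\dots,z^{nw})$ has norm $1$ after multiplication by $\tilde z^{nw}$. Its entries are then polynomials in $\tilde z$ over $\Z[c]$, of degree at most $nw$.

Write each power of $\tilde z$ as $\tilde z^a(\tilde y+\pi)^b$ with $a<\ell$, expand, and drop the multiples of $\pi^m$. What remains has degree less than $\ell m$ in $\tilde z$, and at most $nw/\ell$ in $\tilde y$. Take $m=\eps nw/\ell$. Undoing the change of coordinates only rescales rows. So, modulo $\ell^m$, the rank of $T_n(L+wL_z)$ is at most the dimension of the span of $T_n(L+\eps wL_z+\frac w\ell L_y)$. Lemma \ref{det} gives \eqref{rev} as $n\to\infty$.

For \eqref{fwd}, expand $\tilde y^b=(\tilde z^\ell-\pi)^b$ instead, and drop the multiples of $\pi^m$ with $m=\eps nw$. What remains has degree less than $m$ in $\tilde y$, and at most $\ell nw$ in $\tilde z$.
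\end{proof}

\subsection{Frobenius multiplies degrees}
We first prove a crude estimate that holds for every box, and then a sharp one for functions of small degree.

\begin{lemma}\label{crude}
Let $A\subset\cP$ be finite, with $\mass(A)>32B$ and $\sum_{\ell\in A}1/\ell\leq1$. Then every variable $z$ is algebraic over $\Q(\sigma_\ell z:\ell\in A)$, and for every box $L$,
\[
\deg_Lz\leq6\sum_{\ell\in A}\frac{\deg_L\sigma_\ell z}{\ell}.
\]
\end{lemma}

\begin{proof}
Put $N=\sum_{\ell\in A}L_{\sigma_\ell z}/\ell$ and write $\vol(N+wL_z)=P_0+wP_1$; then $P_0+P_1>0$. Apply \eqref{rev} to $N$, with $w=1$ and $\eps=1/8$. By (V1), adding $L_{\sigma_\ell z}/\ell$ at most doubles the volume. If $P_1\geq6P_0$, each ratio in \eqref{rev} is therefore at most $2(P_0+P_1/8)/(P_0+P_1)\leq1/2$. This gives $\mass(A)\leq32B$, which is false. So $P_1<6P_0$. Thus $P_0>0$, which is the first claim, and $6N-L_z$ is pseudo-effective by (V2). Pull this class back and intersect it with the appropriate power of $L$.
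\end{proof}

\begin{lemma}\label{sharp}
For $0<\eta\leq1$ there is a constant $C_\eta\geq32B$ such that the following holds for every box $L$ and every variable $z$ with $d=\deg_Lz<\infty$.
\begin{enumerate}
\item If $|L|d\leq1$ and $A\subset\cP$ is finite with $\mass(A)>C_\eta$, then $\deg_L\sigma_\ell z\geq e^{-\eta}\ell d$ for some $\ell\in A$.
\item If $\ell\in\cP$, $|L|\ell d\leq1$ and $\log\ell>C_\eta$, then $\deg_L\sigma_\ell z\leq e^{\eta}\ell d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is a variable of finite degree $d'$, then (V1) and (V3) give
\[
\vol\Big(L+\frac udL_z+\frac v{d'}L_y\Big)=(1+u+v+\theta uv)\vol(L),\qquad0\leq\theta\leq e^2-3<5.
\]
Let $\eps$ be small in terms of $\eta$. If (1) fails, use \eqref{rev} with $w=1/d$. Each ratio is at most $(1+e^{-\eta}+6\eps)/2\leq1-\eps$, so $\mass(A)\leq2B/\eps^2$.

If (2) fails, use \eqref{fwd} with $w=1/(\ell d)$, and put $v=w\deg_L\sigma_\ell z>e^\eta$. For finite $v$ the ratio is at most $(2+6\eps v)/(1+v)\leq1-\eps$. For $v=\infty$ it equals $2\eps$. So $\log\ell\leq2B/\eps^2$.
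\end{proof}

\section{Finite dimension and expansion}\label{sec3}

\subsection{Algebraic dependence}
Call a finite set $A\subset\cP$ \emph{$\eta$-large} if $\mass(A)>C_\eta$ and $\sum_{\ell\in A}1/\ell\leq1/12$. Every subset of $\cP$ of infinite mass contains such a set. Until the end of Section \ref{sec5}, we remove from $\cP$ the finitely many primes with $\log\ell\leq C_1$. Choose $\eta_\ell\in(0,1]$ tending to zero with $\log\ell>C_{\eta_\ell}$, and define completely additive functions by
\[
\lambda^+(\ell)=\log\ell+\eta_\ell,\qquad\lambda^-(\ell)=\log\ell-\eta.
\]

\begin{lemma}\label{cut}
Let $A$ be $\eta$-large. For every $b\in\langle\cP\rangle$, the element $\beta_b$ is algebraic over the field generated by the $\beta_a$ with $a\in\langle A\rangle$ and $\lambda^-(a)\leq\lambda^+(b)+O_A(\log(2+\lambda^+(b)))$.
\end{lemma}

\begin{proof}
For $Y\geq2$, let $L$ be the sum of the $L_{\beta_a}$ with $a\in\langle A\rangle$ and $\lambda^-(a)\leq Y$. Then $\log|L|=O_A(\log Y)$, and these $\beta_a$ have degree at most $1$. Starting from $a=1$, we repeatedly multiply $a$ by a prime $\ell\in A$, for as long as $\lambda^-(a)\leq Y$. If $\deg_L\beta_a\leq1/|L|$, Lemma \ref{sharp}(1) lets us choose $\ell$ so that the degree grows by a factor at least $e^{\lambda^-(\ell)}$. Otherwise Lemma \ref{crude} lets us double it, and this happens at most $\log_2|L|$ times. Hence
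\[
\log\deg_L\beta\leq-Y+O_A(\log Y).
\]
For $Y$ as in the statement we obtain $|L|e^{\lambda^+(b)}\deg_L\beta\leq1$. Applying Lemma \ref{sharp}(2) to the prime factors of $b$ in turn shows that $\deg_L\beta_b$ is finite.
\end{proof}

\subsection{The transcendence degree}
If $F$ had infinite transcendence degree, each $\sigma_\ell$ would produce new transcendentals at some rate. By Lemma \ref{cut}, this rate is nearly proportional to $\log\ell$. It also lies in a fixed arithmetic progression, by the following version of the theory of Newton polygons.

\begin{lemma}\label{newton}
Let $D$ be a division ring, and let $-\nu\colon D^\times\to\Z$ be a valuation. On $D^k$ put $\|v\|=\max_j\nu(v_j)$. Let $\sigma\colon D^k\to D^k$ be injective, and semilinear for an automorphism of $D$ that preserves $\nu$. Put $\|\sigma\|=\sup_{v\neq0}(\|\sigma v\|-\|v\|)$. Then $\|\sigma^n\|=n\rho+O(1)$ for some $\rho\in\frac1{k!}\Z$.
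\end{lemma}

\begin{proof}
It suffices to prove this for $\|\sigma^nv\|$, with $v$ a basis vector. Let $P=\sigma^r-\sum_{j<r}d_j\sigma^j$ be the minimal polynomial of $v$ in the twisted polynomial ring $D[\sigma]$. Put $\rho=\max_j\nu(d_j)/(r-j)$, and give $d\sigma^j$ the weight $\nu(d)+j\rho$. Write $\sigma^n=QP+R$ with $\deg R<r$. Then $\|\sigma^nv\|$ is the weight of $R$ up to $O(1)$, and this weight is at most $n\rho$. If it were smaller, the parts of highest weight of $Q$ and $P$ would have product $\sigma^n$ in the associated graded domain. This is impossible, since that of $P$ involves at least two powers of $\sigma$.
\end{proof}

\begin{proposition}\label{finite}
The field $F$ has finite transcendence degree.
\end{proposition}

\begin{proof}
Fix a $1$-large set $A_0$. Order $\langle A_0\rangle$ by length, and then lexicographically. Let $J$ be the set of those $a$ for which $\beta_a$ is transcendental over the field generated by its predecessors. The complement of $J$ is a monomial ideal. Choose $A_1\subset A_0$ of maximal size $c$ with $\langle A_1\rangle\subset J$. Then the $\beta_a$ with $a\in\langle A_0\rangle$ of length at most $n$ generate a field of transcendence degree $O(n^c)$. If $c=0$ we are done by Lemma \ref{cut}, since every finite subset of $\Gamma$ has a translate in $\langle\cP\rangle$. So suppose that $c\geq1$, and fix $\ell_1\in A_1$.

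The skew Laurent polynomial ring $F[\sigma_\ell^{\pm1}:\ell\in A_1]$ is a Noetherian domain, and acts on $\Omega_{F/\Q}$. Let $D$ be its division ring of fractions, and let $\nu$ be the degree in $\sigma_{\ell_1}$. Let $M$ be the $D$-span of the $\dd\beta_b$, for $b\in\langle\cP\rangle$, in the localisation $D\otimes\Omega_{F/\Q}$. It is non-zero because $\langle A_1\rangle\subset J$. By Lemma \ref{cut} it is spanned by the $\dd\beta_a$ with $a\in\langle A_0\rangle$. If $k$ of these are independent over $D$, their translates give $k\binom{n+c}c$ algebraically independent variables of length at most $n+O_k(1)$. So $M$ has finite dimension, say $k$.

Each $\sigma_\ell$ acts semilinearly on $M$. Let $\rho(\ell)\in\frac1{k!}\Z$ be its growth rate from Lemma \ref{newton}. We have $\rho(\ell_1)=1$, since $\sigma_{\ell_1}$ acts as a scalar. Let $A$ be $\eta$-large. For $a=\prod_{\ell\in A}\ell^{n_\ell}$ we have $\|\dd\beta_a\|\leq\sum n_\ell\rho(\ell)+O_A(1)$. Now let $q\in\cP$, and apply Lemma \ref{cut} to $q^nb$, where $\dd\beta_b$ runs through a basis of $M$. Since $\nu$ vanishes on $F^\times$, we obtain
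\[
\frac{\rho(q)}{\lambda^+(q)}\leq\max\Big(0,\ \max_{\ell\in A}\frac{\rho(\ell)}{\log\ell-\eta}\Big).
\]
Hence $\rho_0=\sup_q\rho(q)/\lambda^+(q)$ is finite and positive. Moreover, the set of primes with $\rho(\ell)<\rho_0(\log\ell-\eta)$ contains no $\eta$-large set, and so has finite mass. All other large primes of $\cP$ satisfy $|\log\ell-\rho(\ell)/\rho_0|\leq\eta$. By the prime number theorem, the primes whose logarithm is within $\eta$ of $(k!\rho_0)^{-1}\Z$ have upper density at most $2\eta k!\rho_0$. For small $\eta$ this contradicts the hypothesis on $\cP$.
\end{proof}

\subsection{Expanding elements}
Fix a transcendence basis $x=(x_1,\dots,x_t)$ of $F$ consisting of variables, with $x_1=\beta$. Call $\gamma\in\Gamma$ \emph{expanding} if $\deg_{L_{\sigma_\gamma^nx}}L_x\to0$ as $n\to\infty$. By (V2), the degree of any fixed nef divisor with respect to $L_{\sigma_\gamma^nx}$ then tends to zero.

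\begin{proposition}\label{expand}
Infinitely many primes of $\cP$ are expanding.
\end{proposition}

\begin{proof}
Otherwise there is a finite set $A$ of non-expanding primes with $\mass(A)>32Bt$ and $\sum_{\ell\in A}1/\ell\leq1/12$. Write the group it generates additively, as $\Z^A$ with basis $(e_\ell)$, and put $L(\gamma)=L_{\sigma_\gamma x}$. By (V2), $\psi(\gamma)=\log\deg_{L(0)}L(\gamma)$ is subadditive. Hence there is a compact convex set $\mathcal C$ of linear forms on $\R^A$ with
\begin{equation}\label{support}
\psi(\gamma)=\max_{\chi\in\mathcal C}\chi(\gamma)+o(|\gamma|).
\end{equation}
Below, real vectors are tacitly rounded to $\Z^A$.

We claim that $\mathcal C$ has at most $t$ exposed points. Suppose that $\chi_0,\dots,\chi_t$ are distinct, and that $\chi_j$ is the unique maximiser at $\gamma_j\in\R^A$. Let $\eps$ be small and $n$ large. Give the variables of $L(\eps n\gamma_j)$ the weight $w_j=\exp(-\eps n\chi_j(\gamma_j))$. Among all these weighted variables, choose $t$ whose weighted sum $N$ has the largest volume. For a variable $z$ of weight $w$, the number $w\deg_Nz$ is the sum of the $t$ volumes obtained by exchanging a chosen variable for $z$, divided by $\vol(N)$. So it is at most $t$. Some index $j$ is not used in $N$. By (V2), for this $j$ and every $L'$,
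\[
w_j\deg_{L'}L(\eps n\gamma_j)\leq t^2\sum_{a\neq j}w_a\deg_{L'}L(\eps n\gamma_a).
\]
Take $L'=L(-n\gamma_j)$. By \eqref{support}, the logarithm of the term with index $a$ is
\[
n\big(\chi_j(\gamma_j)+\eps(\chi_j(\gamma_a)-\chi_a(\gamma_a))+o(\eps)\big)+o(n).
\]
Since $\chi_j(\gamma_a)<\chi_a(\gamma_a)$ for $a\neq j$, this is a contradiction.

By Straszewicz's theorem, $\mathcal C$ is thus a polytope with at most $t$ vertices. No $\ell\in A$ is expanding, so for each $\ell$ there is a vertex with $\chi(e_\ell)\leq0$. One vertex $\chi$ serves for all $\ell$ in a set $A'$ of mass greater than $32B$. Choose $\gamma$ such that $\chi$ is the maximiser in a neighbourhood of $\gamma$. By Lemma \ref{crude}, we can always increase $\psi$ by $\log2$ by adding some $e_\ell$ with $\ell\in A'$. So $\eps n$ such steps, starting from $n\gamma$, increase $\psi$ by at least $\eps n\log2$. For small $\eps$, however, \eqref{support} bounds the increase by $o(n)$.
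\end{proof}

\section{Frobenius lifts on a function field}\label{sec4}

\subsection{Congruences at Gauss valuations}
Put $\delta_\ell z=(\sigma_\ell z-z^\ell)/\ell$. A valuation of $F$, or of its algebraic closure, is \emph{$\ell$-Gauss for} a transcendence basis $X$ if it extends the $\ell$-adic Gauss valuation of $\Q(X)$. Normalised local degrees define a probability measure on the set of these valuations.

For fixed $\gamma$ and large $\ell$, the bases $x$ and $\sigma_\gamma x$ have the same $\ell$-Gauss valuations, with the same measure. Indeed, spread out a model of $\Q(x,\sigma_\gamma x)$ over the integers of its field of constants. For large $\ell$, the valuations of either kind on this field correspond to the primes above $\ell$ of the field of constants, and are weighted by the local degrees of those primes. Applying powers of $\sigma_\gamma$, we see that \emph{all} the bases $\sigma_\gamma^nx$ then have the same $\ell$-Gauss valuations and measure.

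The next proof adapts the use of Siu's inequality in Yuan's equidistribution theorem \cite{Yu}.

\begin{proposition}\label{transfer}
Let $\ell\in\cP$ be large. If $v$ is $\ell$-Gauss for $\sigma_\gamma x$, for some $\gamma\in\Gamma$, and $z\in F$ satisfies $|z|_v\leq1$, then $|\delta_\ell z|_v\leq1$.
\end{proposition}

\begin{proof}
Since $\sigma_\gamma$ commutes with $\delta_\ell$, we may assume that $\gamma=1$. Fix an expanding $a$, and let $\ell$ be large enough for the preceding remark to apply to $a$. At every place $w\mid\ell$ of $K_i$ we have
\[
|\delta_\ell z|_w\leq\max(1,|z|_w^{\ell+1}),
\]
because $\ell$ is unramified. Suppose that $|z|_v\leq1<|\delta_\ell z|_v$. Let $E=\Q(x,z,\sigma_\ell z)$, and let $\cO$ be the semilocal ring of its $\ell$-Gauss valuations. Divide $\delta_\ell z$, $1$ and $z^{\ell+1}$ by a generator of $\cO+z^{\ell+1}\cO$. Then raise all three to a suitable power, and multiply the first by a suitable positive power of $\ell$. We obtain $u,b_1,b_2\in\cO$ such that $u$ is a unit at some $\ell$-Gauss valuation $v_0$ of $E$, while
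\begin{equation}\label{small}
|u|_w\leq\ell^{-1}\max(|b_1|_w,|b_2|_w)\quad\text{for all }w\mid\ell.
\end{equation}

Let $c>0$ be the measure of $v_0$, and fix an integer $J>2tB/(c\log\ell)$. Put $N=L_u+L_{b_1}+L_{b_2}$, and choose $X=\sigma_a^nx$ with $J\deg_{L_X}N<c/2$. Let $\cO'$ be the semilocal ring of the $\ell$-Gauss valuations of $E(X)$, and let $e_1,\dots,e_d$ be a basis of $\cO'$ over the Gauss valuation ring of $\Q(X)$. Let $T$ consist of the products of an $e_r$ with a monomial of degree at most $k$ in each coordinate of $X$. Its span $W$ has dimension $M=d(k+1)^t$, and $h(T)\leq ktB+O(1)$.

On a fixed model, $H^0(kL_X)$ has dimension $M+o(k^t)$. So has its intersection with $W$, as one sees by multiplying by a polynomial that makes the $e_r$ integral over $\Q[X]$. Put $j=Jk$. Applying (V2) to $kL_X-jN$, we find that for large $k$ the space
\[
S=\{s\in W:\ su^j,\ sb_1^j,\ sb_2^j\in W\}
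\]
has dimension at least $(1-c/2)M$.

The lattice $W\cap\cO'$ has basis $T$ over $\Z_{(\ell)}$, and contains $S\cap\cO'$ as a saturated sublattice. The kernel of multiplication by $u^j$ on $\cO'/\ell\cO'$ has dimension at most $(1-c)d$ over $\mathbf F_\ell(X)$. It therefore projects injectively to at most $(1-c)d$ coordinates, and meets the reduction of $W\cap\cO'$ in dimension at most $(1-c)M$. Hence there are at least $cM/2$ elements $su^j$, with $s\in S\cap\cO'$, that are independent modulo $\ell$ in $W\cap\cO'$.

Since $sb_1^j$ and $sb_2^j$ lie in $W\cap\cO'$, \eqref{small} gives $|su^j|_w\leq\ell^{-j}\max_{\tau\in T}|\tau|_w$ for all $w\mid\ell$. So $T$ has rank at most $(1-c/2)M$ modulo $\ell^j$. Lemma \ref{det} gives $\frac c2Jk\log\ell\leq ktB+O(\log k)$, contrary to the choice of $J$.
\end{proof}

\subsection{A stable field}
For a transcendence basis $X$, the field $\Q(X)$ satisfies a product formula. The absolute values involved are evaluation at points of the unit torus, the Gauss valuations, and $\exp(-\m(g)\operatorname{ord}_g)$ for primitive irreducible polynomials $g$. Let $h_X$ be the associated height on the algebraic closure, a special case of the heights of Moriwaki \cite{Mo}. By Jensen's formula,
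\[
h_X(y)=\m(\Phi)/\deg_Y\Phi,
\]
where $\Phi\in\Z[X,Y]$ is the primitive irreducible polynomial with $\Phi(X,y)=0$. We use Liouville's inequality in the following form. If $y\neq y'$ are conjugate over $\Q(X)$, and $|y-y'|_v\leq\ell^{-n}$ for all $v$ that are $\ell$-Gauss for $X$, then
\begin{equation}\label{liouville}
n\log\ell\leq2h_X(y)+\log2.
\end{equation}

\begin{proposition}\label{stable}
There is a finitely generated field $E$, with $\Q(x)\subset E\subset F$, such that $\sigma_\ell E\subset E$ for all large $\ell\in\cP$.
\end{proposition}

\begin{proof}
Fix an expanding prime $q$ to which Proposition \ref{transfer} applies. Write $\sigma=\sigma_q$, $\delta=\delta_q$ and $E_n=\Q(x,\sigma x,\dots,\sigma^{n-1}x)$. By induction on $n$,
\[
\sigma^nx_j-q^n\delta^nx_j\in\Z[x_j,\delta x_j,\dots,\delta^{n-1}x_j]\subset E_n.
\]
Let $v$ be $q$-Gauss for $X=\sigma^{n-1}x$. By Proposition \ref{transfer}, $\sigma$ preserves the maximal ideal of $v$. So $x_j$ is integral at $v$, and hence so is $\delta^nx_j$. Automorphisms over $E_n$ permute these valuations. Thus any two conjugates of $\sigma^nx_j$ over $E_n$ are congruent modulo $q^n$ at all of them. But $h_X(\sigma^nx_j)=h_x(\sigma x_j)$ does not depend on $n$. By \eqref{liouville}, $\sigma^nx_j\in E_n$ for large $n$. The field $E=E_n$ is then stable under $\sigma$.

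Now let $\ell$ be large, and put $y=\sigma_\ell x_j$. Since $\sigma_\ell$ commutes with $\sigma$, it suffices to show that $y\in E$. Choose $X=\sigma^rx$ with $\deg_{L_X}y\leq1$. By (V4), the polynomial $\Phi$ attached to $y$ has total degree at most $2\deg_Y\Phi$. The components of $(X,y)$ in the fields $K_i$, with their conjugates, are Zariski dense in the hypersurface $\Phi=0$ in $\PP^{t+1}$. They have height at most $(t+1)B$. Zhang's inequality \cite{Zh,DP} states that the essential minimum of the height on this hypersurface is at least $\m(\Phi)/((t+1)\deg\Phi)$. Hence
\[
h_X(y)\leq2(t+1)^2B.
\]
The $\ell$-Gauss valuations for $X$ are those for $x$. At each of them, every conjugate of $y$ over $E$ is congruent to $x_j^\ell$ modulo $\ell$. For large $\ell$, \eqref{liouville} shows that there is only one conjugate.
\end{proof}

\section{An invariant connection; proof of Theorem \ref{thmD}}\label{sec5}

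\subsection{Construction of the connection}
Let $K$ be the algebraic closure of $\Q$ in $E$. For large $\ell\in\cP$, each prime $\fl\mid\ell$ of $K$ lies below a unique $\ell$-Gauss valuation of $E$. Its ring $\cO_\fl$ has uniformiser $\ell$, and $x$ is a separating transcendence basis of its residue field $E_\fl$. By Section \ref{sec4}, $\sigma_\ell$ is an endomorphism of $\cO_\fl$ that lifts Frobenius.

Following Mehta and Srinivas \cite{MS}, consider the operator $\xi=\sigma_\ell^*/\ell$ on $\bigoplus_j\cO_\fl\,\dd x_j$. The forms $\xi(\dd x_j)=x_j^{\ell-1}\dd x_j+\dd(\delta_\ell x_j)$ are a basis. Indeed, modulo $\ell$ their exterior product differs by an exact form from $(x_1\cdots x_t)^{\ell-1}\dd x_1\wedge\dots\wedge\dd x_t$, which is not exact.

Fix a large expanding prime $\ell_0$. Let $f$ be a power of $\sigma_{\ell_0}$ that is $K$-linear and satisfies $\deg_{L_{fx}}L_x\leq1/(2t^3)$. Write $\deg z=\deg_{L_x}z$. Since $\deg z=\deg_{L_{fx}}fz$, (V2) gives
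\begin{equation}\label{growth}
\deg fz\geq2t^3\deg z.
\end{equation}
This also holds in $E_\fl$ for large $\ell$, and for any extension of $f$ to an algebraic extension of $E$.

\begin{proposition}\label{connection}
There is a flat, torsion-free connection $\nabla$ on $\Omega_{E/K}$ with the following property. For all large $\ell\in\cP$, it is invariant under $\sigma_\ell$, and its reduction modulo every $\fl\mid\ell$ has a basis of horizontal sections.
\end{proposition}

\begin{proof}
Let $\nabla_\fl$ be the connection on $\Omega_{E_\fl}$ for which the $\xi(\dd x_j)$ are horizontal. It is flat, and it is torsion-free because these forms are closed. Since $\xi(z\omega)=z^\ell\xi(\omega)$ modulo $\ell$, the whole image of $\xi$ is horizontal. As $f^*$ commutes with $\xi$, the connection $\nabla_\fl$ is invariant under $f$.

Let $c$ be the vector of its $t^3$ Christoffel symbols in the basis $(\dd x_j)$, and let $\deg c$ be the sum of their degrees. Invariance reads $fc=Pc+Q$, where $P$ and $Q$ are the reductions of a fixed matrix and a fixed vector over $E$. By \eqref{growth},
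\[
2t^3\deg c\leq t^3\deg c+O(1),
\]
so $\deg c$ is bounded independently of $\fl$. Taking traces, we see that the coordinates of $c$ in a fixed basis of $E$ over $K(x)$ are rational functions of bounded degree. Flatness, absence of torsion and invariance are polynomial conditions on their coefficients. These conditions have solutions in infinitely many characteristics, and hence over $\Qb$.

The difference of two $f$-invariant connections is an invariant tensor $\Omega\to\Omega\otimes\Omega$. Above $\ell_0$, the map $f^*$ is a positive power of $\ell_0$ times an invertible integral matrix. Comparing valuations shows that the tensor vanishes. So the solution is unique, and therefore defined over $K$. Since $\sigma_\ell^*\nabla$ is also $f$-invariant, it equals $\nabla$. Finally, $\nabla(\sigma_\ell^*\dd x_j)=(\sigma_\ell^*\otimes\sigma_\ell^*)\nabla\dd x_j$ is divisible by $\ell^2$, so $\xi(\dd x_j)$ is horizontal modulo $\ell$.
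\end{proof}

\subsection{Monodromy}
The embedding $K\to K_i\subset\Qb\subset\Cc$ is the same for most $i$, and we use it to extend scalars. Let $V$ be a smooth projective model of $E$ over $K$. We view $f$ as a rational self-map of $V$, of topological degree $d$. The next proof uses the length--area estimate for inverse branches, as in Briend and Duval \cite{BD}.

\begin{lemma}\label{solvable}
The monodromy group of $\nabla$ is virtually solvable.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form on $V(\Cc)$ in an ample class. By (V2) and the choice of $f$,
\begin{equation}\label{area}
d^{-n}\int\omega\wedge(f^n)^*\omega^{t-1}=O(2^{-n}).
\end{equation}
Thus $d$ exceeds the dynamical degree of order $t-1$. Under this condition, Guedj \cite[Theorem 2.1]{Gu} proves that $d^{-n}(f^n)^*\Theta$ converges weakly, for every smooth probability measure $\Theta$, to a probability measure $\mu$ that gives no mass to proper subvarieties.

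Let $U$ be a Zariski open set on which $\nabla$ is holomorphic. Cover $U$ by a locally finite family of balls with $\mu$-null boundaries. This yields an open set $U'\subset U$ of full $\mu$-measure that carries a horizontal frame $e'$. Choose a small ball $U_0\subset U$ with a horizontal frame $e$, and a measure $\Theta$ supported in $U_0$. Pick $z$ at random with law $\Theta$, and then $y$ uniformly in $f^{-n}(z)$. Near $y$ we have $(f^n)^*e=e'G(y)$, where $G(y)\in\GL_t(\Cc)$ takes countably many values.

Consider a loop in $U$ based in $U_0$, with monodromy $\varrho$. Thicken it to a smooth family of embeddings $U_0\to U$ that begins and ends with the inclusion. This gives a loop through each $z$, which for almost every $z$ lifts under $f^n$ to a path from $y$ to some $y'$. The points $y$ and $y'$ have the same law. Up to a constant, the left side of \eqref{area} bounds the mean square of the derivative of the inverse branches of $f^n$. So the expected length of the lifted path tends to zero. The law of $y$ tends to $\mu$. Hence the path lies in $U'$ with probability tending to one, and in that case $G(y')\varrho=G(y)$.

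The laws of $G(y)$ are thus asymptotically invariant, in total variation, under the free action of the monodromy group by right multiplication. So this group is amenable. Being finitely generated and linear, it is virtually solvable by the Tits alternative.
\end{proof}

A connection whose $\ell$-curvature vanishes for infinitely many $\ell$ has regular singularities, by Katz \cite[Theorem 13.0]{Ka} applied on curves. Its differential Galois group is then the Zariski closure of its monodromy group \cite{De}. Let $\tE$ be the finite Galois extension of $E\otimes_K\Qb$ that corresponds to the identity component. Over $\tE$, the differential Galois group of $\nabla$ is connected and solvable.

Every $K$-linear endomorphism $g$ of $E$ that preserves $\nabla$ extends to a $\Qb$-linear endomorphism of $\tE$. Indeed, $\tE$ is the smallest field that trivialises all connections with finite monodromy in the tensor category generated by $\nabla$, and $g^*$ preserves this category. We fix such an extension of $f$, and a smooth projective model $\widetilde V$ of $\tE$.

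\begin{lemma}\label{albanese}
The Albanese variety $\mathcal A$ of $\widetilde V$ is zero.
\end{lemma}

\begin{proof}
Choose a Galois number field containing $K$, of degree $r$, over which $\widetilde V$, its deck transformations and its Albanese map are defined. Let $\ell\in\cP$ be large, so that all these have good reduction. Put $q=\ell^r$, and extend $\sigma_\ell^r$ to an endomorphism $g$ of $\tE$. Modulo a fixed place above $\ell$, the map $g$ covers the $q$-Frobenius of $V$. After composing with a deck transformation, we may assume that it reduces to the $q$-Frobenius of $\widetilde V$. The induced endomorphism $\psi$ of $\mathcal A$ then also reduces to Frobenius, so $\deg\psi=q^{\dim\mathcal A}$.

On the other hand, $g^*\dd x_j$ is divisible by $q$ at the Gauss valuation of $\tE$ belonging to \emph{any} place of $\Qb$ above $\ell$. So every eigenvalue of $g^*$ on holomorphic $1$-forms is an algebraic integer divisible by $q$. The degree of $\psi$ is the squared modulus of the product of these eigenvalues. It is therefore divisible by $q^{2\dim\mathcal A}$.
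\end{proof}

\subsection{Toric coordinates}
Put $\Lambda=\tE^\times/\Qb^\times$, a free abelian group. By Lemma \ref{albanese}, the maps $\dd$ and $\dd\log$ identify the space of closed rational $1$-forms on $\widetilde V$ with
\begin{equation}\label{closed}
(\tE/\Qb)\oplus(\Lambda\otimes\Qb),
\end{equation}
and the second component is detected by residues. By \eqref{growth}, $f^n-1$ is injective on $\tE/\Qb$ and on $\Lambda$, for all $n\geq1$.

\begin{proposition}\label{toric}
There are $u_1,\dots,u_r\in\tE^\times$ such that $\tE$ is algebraic over $\Q(u_1,\dots,u_r)$, and $fu_a=\prod_bu_b^{M_{ab}}$ for an integer matrix $M$ that has no root of unity as an eigenvalue.
\end{proposition}

\begin{proof}
By the Lie--Kolchin theorem, $\nabla$ is, over $\tE$, an iterated extension of connections $\dd+\theta$ with $\theta$ closed. The map $f^*$ permutes their isomorphism classes, so $(f^n-1)\theta\in\Lambda$ for some $n$. By \eqref{closed} and the injectivity of $f^n-1$, it follows that $\theta\in\Lambda\otimes\Q$. So these connections have finite order. They are trivial, because the differential Galois group is connected.

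Let $\omega_1,\dots,\omega_k$ be a basis of the space $H$ of horizontal rational forms. Suppose that $k<t$. Then there is a form $\omega$ outside their $\tE$-span with $\nabla\omega=\sum\theta_j\otimes\omega_j$, and the $\theta_j$ are closed. Reduce modulo a place above a large $\ell\in\cP$. The subconnection spanned by $\omega$ and the $\omega_j$ has zero $\ell$-curvature. By Cartier's theorem \cite[Theorem 5.1]{Ka} it has a horizontal basis, and hence a horizontal section $\omega-\sum z_j\omega_j$. Thus $\theta_j=\dd z_j$ modulo this place. The residues of $\theta_j$ vanish modulo infinitely many places, so they vanish. By \eqref{closed}, the $\theta_j$ are exact in characteristic zero. This produces a new horizontal form, a contradiction. So $k=t$.

Horizontal forms are closed, since $\nabla$ is torsion-free, and $f^*H=H$. The projection of $H$ to $\tE/\Qb$ is stable under $f$ and consists of functions of bounded degree, so it is zero by \eqref{growth}. Let $\Lambda_0$ be the smallest saturated subgroup of $\Lambda$ with $H\subset\Lambda_0\otimes\Qb$. It is finitely generated and stable under $f$. Let $u_1,\dots,u_r$ represent a basis. The $\dd u_a$ span $\Omega_{\tE}$, and $fu_a=c_a\prod_bu_b^{M_{ab}}$ for constants $c_a$. All matrices $M^n-1$ are non-singular. In particular, we can rescale the $u_a$ to make all $c_a$ equal to $1$.
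\end{proof}

\begin{proof}[Proof of Proposition \ref{main} and Theorem \ref{thmD}]
The inclusion of $E$ in the ultraproduct defines points $P_i\in V(K_i)$. For most $i$, the point $f(P_i)$ is a conjugate of $P_i$ over $K$. For any fixed proper subvariety of $V$ and most $i$, no conjugate of $P_i$ lies on it. So for most $i$, the points of $\widetilde V$ above the conjugates of $P_i$ form a finite set that $f$ maps to itself, and on which the $u_a$ are regular and non-zero.

Let $\widetilde P_i$ lie above $P_i$. Then $u(\widetilde P_i)$ is preperiodic for the monomial map with matrix $M$. The matrices $M$ and $M^n-1$ are non-singular, so the coordinates of $u(\widetilde P_i)$ are roots of unity.

By Proposition \ref{toric}, there is a relation $\Phi_n(u)\beta^n+\dots+\Phi_0(u)=0$ with integer polynomials $\Phi_j$ and $\Phi_n(u)\neq0$. For most $i$, the number $\gamma_i=\Phi_n(u(\widetilde P_i))$ is a non-zero sum of boundedly many roots of unity. The relation shows that $\gamma_i\beta^{(i)}\in\Qab$ is an algebraic integer of bounded house. By Loxton's theorem it is also a sum of boundedly many roots of unity.
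\end{proof}

\section{Ramification; proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec6}

\subsection{The coindex of a large ramified prime}
We return to the setting of \S\ref{setup}, and write $\phi$ for Euler's function.

\begin{proposition}\label{coindex}
Suppose that $p_i\to\infty$ and that the prime $p_i$ ramifies in $K_i$. Then its coindex has the same value $k$ for most $i$. Moreover, if $a_1,\dots,a_r\in\langle\cP\rangle$ are distinct and $r\leq\phi(k)$, then $\beta_{a_1},\dots,\beta_{a_r}$ are algebraically independent.
\end{proposition}

\begin{proof}
Let $G$ be the ultraproduct of the groups of roots of unity of $p_i$-power order. It is a $\Q$-vector space, which we write additively, with $[g]$ for the field element corresponding to $g$. Let $R$ be the ultraproduct of the fields generated by the roots of unity of order prime to $p_i$. Fewer than $p$ distinct roots of unity of $p$-power order are linearly independent over $\Q$. By linear disjointness, the $[g]$ are therefore linearly independent over $R$. By Proposition \ref{main}, $\beta$ lies in the fraction field $R(G)$ of the group ring. It does not lie in $R$, because $p_i$ ramifies.

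Let $\partial\colon R(G)\to R(G)\otimes_\Q G$ be the $R$-linear derivation with $\partial[g]=[g]\otimes g$. Let $W$ be the smallest subspace of $G$ with $\partial\beta\in R(G)\otimes W$. It is non-zero and of finite dimension. Inside $\Z_{p_i}^\times\subset\Gal(\Qab/\Q)$, let $H_i$ be the group of $(p_i-1)$-th roots of unity that fix $\beta^{(i)}$. Its order is the coindex of $p_i$. The ultraproduct $H$ of the $H_i$ fixes $R$ and $\beta$, and acts freely on $G\setminus\{0\}$. So it embeds in the countable group $\GL(W)$. An infinite ultraproduct of finite sets is uncountable. Hence $H$ is finite, cyclic of some order $k$. It acts freely on $W\setminus\{0\}$, so $\dim W\geq\phi(k)$.

Order $G$, and expand $\beta=\sum c_g[g]$ as a Hahn series. Its support is well ordered and spans $W$. Extend each $\sigma_\ell$ to $\Qab$ so that it raises roots of unity of order prime to $\ell$ to the $\ell$-th power. Then $\beta_a=\sum\sigma_a(c_g)[ag]$. Assume that $a_1>\dots>a_r$, and let $g_j$ be the least element of the support outside the span of $g_1,\dots,g_{j-1}$. Among all linearly independent $r$-tuples in the support, $(g_1,\dots,g_r)$ is the only one that minimises $\sum a_jg_j$. So the coefficient of $[\sum a_jg_j]$ in $\partial\beta_{a_1}\wedge\dots\wedge\partial\beta_{a_r}$ is non-zero, which proves algebraic independence.
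\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\cP$ be the set of all primes, and let $B\geq1$. Suppose that for every $i$ there is a $\beta^{(i)}$ of height at most $B$, unramified below $i$, with a ramified prime of coindex at least $k$. By Proposition \ref{coindex}, the coindex has a fixed value $k'\geq k$ for most $i$.

Put $\log y=32B+C_0$, with $C_0$ a large absolute constant. The set $A$ of primes in $(y,y^2]$ satisfies the hypotheses of Lemma \ref{crude}. So $\beta$ and the $\beta_\ell$ with $\ell\in A$ are algebraically dependent. By Proposition \ref{coindex}, $\phi(k')\leq\#A\ll y^2/\log y$. Hence $k'\ll y^2$, and $\log k\leq64B+O(1)$. The theorem is the contrapositive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
In a cyclic field of prime degree $q$, a ramified prime is either $q$ or congruent to $1$ modulo $q$. Its coindex is $q-1$ or at least $\kappa(q)$. So (1) follows from Theorem \ref{thmB} and the bound $m_q\leq\m(\alpha_q)\leq q\log\kappa(q)$ for odd $q$.

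For $n=3^j$, the number $2\cos(2\pi/3^{j+1})$ shows that $m_n\leq n\log2$. Given $k$, choose a prime factor $r_a$ of $3a+1$ for each $a\leq k$. If $j>1$ and $j\equiv1$ modulo every $r_a-1$, then $r_a$ is a proper divisor of $an+1$. So $\kappa(n)>k$ for infinitely many $j$, and Theorem \ref{thmB} applied to $\alpha_n$ gives (2).
\end{proof}

\subsection{Typical degrees}
We use a theorem of Erd\H os and Wagstaff \cite{EW}: the upper natural density of the integers divisible by $p-1$ for some prime $p>Z$ tends to zero as $Z\to\infty$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $B\geq1$, and let $\mathcal N$ be the set of degrees in question. For Haar-almost every $\nu\in\widehat\Z$, the set of primes dividing $\nu$ has finite mass, since the expected mass is $\sum_r(\log r)/r^2$. We show that each such $\nu$ lies in a residue class in which $\mathcal N$ has density zero. This suffices, because finitely many of these classes cover a set of measure arbitrarily close to one.

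Let $\cP$ consist of the primes $\ell>4e^{4B}$ such that $\ell\equiv3\bmod4$, $\ell\nmid\nu$, and no odd prime factor of $\ell-1$ divides $\nu$. By Dirichlet's theorem, the congruence conditions modulo $4$ and modulo the odd primes $r\mid\nu$ with $r\leq r_0$ leave a set of density at least
\[
\frac12\prod_{r\mid\nu,\ r>2}\Big(1-\frac1{r-1}\Big)>0.
\]
The primes $\ell\leq y$ with $\ell\equiv1\bmod r$ have mass $O((\log y)(\log r)/r)$; use the trivial bound for $\ell\leq r^2$ and the Brun--Titchmarsh inequality beyond. So the primes $r\mid\nu$ with $r>r_0$ remove a set of arbitrarily small upper density, if $r_0$ is large. Hence $\cP$ has positive upper density.

Apply Proposition \ref{coindex} to a hypothetical sequence of counterexamples. It gives an integer $s$ with the following property: if $h(\beta)\leq B$ and no prime of $\cP$ below $s$ ramifies in $\Q(\beta)$, then every ramified prime has coindex at most $s$.

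Let $\beta\in\Qab$ have height at most $B$ and degree $n\equiv\nu\bmod s!$. For $\ell\in\cP$ below $s$, the ramification index $e_\ell$ divides $\gcd(\ell-1,n)\leq2$. Suppose that it equals $2$, and let $\tau$ generate the inertia group. Then $\tau\beta\neq\beta$, and at every place $w\mid\ell$,
\[
|\tau\beta-\beta|_w\leq\ell^{-1/2}\max(1,|\beta|_w)\max(1,|\tau\beta|_w).
\]
The product formula gives $\frac12\log\ell\leq2B+\log2$, contrary to the definition of $\cP$. So these primes are unramified, and every ramified prime $p$ has coindex at most $s$. In particular, $p-1$ divides $s!\,n$.

The Galois group is generated by its inertia groups. So every prime factor of $n$ divides $p(p-1)$ for some ramified $p$. If $n$ has a prime factor greater than $Z$, then $s!\,n$ is therefore divisible by $p-1$ for some prime $p>Z$. The integers without such a factor have density zero. We conclude by letting $Z\to\infty$ in the theorem of Erd\H os and Wagstaff.
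\end{proof}

\section{Some open problems}

\begin{enumerate}
\item Prove that $m_n\gg n\log\log n$ for almost all $n$, or find any explicit rate in Theorem \ref{thmA}.
\item Does Theorem \ref{thmD} hold without a hypothesis on ramification? Our method says nothing about the fields $\Q(\zeta_{n!})$.
\item Can the constant $1/64$ in Theorem \ref{thmB} be replaced by $1/2$? By \cite{CHR}, it cannot be replaced by anything larger.
\item Is $m_q=\m(\alpha_q)$ for all odd \emph{primes} $q$? This is verified for $q=3,5,7$ in \cite{CHR}.
\end{enumerate}

\end{document}
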